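\documentclass[11pt]{amsart}
\usepackage{mathrsfs,amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}

\DeclareMathOperator{\Cl}{Cl}
\newcommand{\cl}[1]{\langle #1\rangle}
\renewcommand{\O}{{\mathscr O}}
\newcommand{\C}{{\mathscr C}}
\newcommand{\D}{{\mathscr D}}
\newcommand{\F}{{\mathscr F}}
\renewcommand{\L}{{\mathfrak L}}

\title[One rewriting rule and the clone lattice]
{One rewriting rule embeds algebraic lattices into the clone lattice over an infinite set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Pinsker, the lattice of clones on an infinite set $X$ contains a complete copy of each algebraic lattice that has no more than $2^{|X|}$ compact elements. We give a short, self-contained proof. It uses only unary operations, so it also yields the strengthening to transformation monoids due to Pinsker and Shelah.
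\end{abstract}

\maketitle

\section{How hard is it to embed a lattice into the clone lattice?}

Let $X$ be a set, and let $\O$ be the set of operations $X^n\to X$, where $n\geq1$. A \emph{clone} on $X$ is a subset of $\O$ which includes the projections $\pi^n_i\colon(x_1,\ldots,x_n)\mapsto x_i$ and is closed under composition. Under inclusion, the clones form a complete lattice $\Cl(X)$ whose meets are intersections. It is \emph{algebraic}, that is, each element is a join of compact ones. For infinite $X$ the number of compact elements is $2^{|X|}$, and Pinsker \cite{Pin07} showed that $\Cl(X)$ is universal among such lattices.

\begin{thm}\label{THM:main}
If $X$ is an infinite set and $\L$ is an algebraic lattice with at most $2^{|X|}$ compact elements, then $\L$ has a complete embedding into $\Cl(X)$. The clones in the image can be taken to be generated by unary operations.
\end{thm}

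Here a \emph{complete embedding} is an injective map preserving the joins and meets of all non-empty subsets. This is the meaning of the term in \cite{Pin07}, as is pointed out in \cite[Section 2.2]{PS13}; we discuss the empty subset in Section~\ref{SEC:remarks}. The second assertion of the theorem is due to Pinsker and Shelah \cite{PS13}, and answered a question from \cite{GP08}.

We know of two earlier proofs. The one in \cite{Pin07} uses unary and ternary operations, and controls meets by a series of inductions over terms, one of them with six cases. The one in \cite{PS13} is simpler. It turns an independent family of sets into a system of commuting permutations indexed by an infinite tree, proves an independence property for their products, and then labels the tree with compact elements so that every inequality $p\leq q\vee r$ is represented at every node labelled $p$.

Our proof needs no term analysis, tree, labelling or independent family. The generators are defined by one formula, and they are made to satisfy one kind of identity. Everything else follows from the fact that a reduced product of generators, when applied to the empty word, spells out its own factors.

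Several ingredients are borrowed. Taking a generator for each compact element, and an auxiliary generator for each inequality $p\leq q\vee r$, is the plan of \cite{Pin07}. Deducing injectivity and the preservation of meets from the uniqueness of reduced products is the plan of \cite{PS13}. Proving uniqueness of normal forms by an action on words is van der Waerden's method \cite{vdW48}. Telling $2^{|X|}$ sets apart by their traces on finite sets goes back to Hausdorff \cite{Hau36}; it is the device behind de Bruijn's embedding theorems \cite{dB57}, see \cite[Proposition 2.1]{Ber07}. What we add is the rule \eqref{EQ:rule} and its realization \eqref{EQ:def}. No result of these papers is used in the proof.

\subsection{Notation}
The clone generated by a set $\F$ of operations is $\cl{\F}$. A \emph{word} is a finite sequence of letters, $\varepsilon$ is the empty word, and a \emph{factor} of a word is a block of consecutive letters. Juxtaposition denotes both concatenation of words and composition of unary functions; in a composite, the rightmost function acts first.

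\section{Proof of the embedding theorem}

Let $P$ be the set of compact elements of $\L$. It contains the least element $0$ and is closed under $\vee$. Put
\[
R=\{(p,q,r)\in P^3: p\leq q\vee r\},
\]
and let the alphabet $\Sigma$ be the disjoint union of $P$ and $R$. Since $|\Sigma|\leq 2^{|X|}$, we can choose pairwise distinct sets $A_s\subseteq X$ for $s\in\Sigma$. For a finite $F\subseteq X$ write $s^F=A_s\cap F$, and extend this to words letter by letter: $(s_1\cdots s_n)^F=s_1^F\cdots s_n^F$.

Let $Y$ be the set of pairs $(F,w)$, where $F\subseteq X$ is finite and $w$ is a word whose letters are subsets of $F$. Then $|Y|=|X|$, so it suffices to embed $\L$ into $\Cl(Y)$. For $s\in\Sigma$ define $\phi_s\colon Y\to Y$ by
\begin{equation}\label{EQ:def}
\phi_s(F,w)=
\begin{cases}
(F,\,p^Fw') & \text{if } s=(p,q,r)\in R \text{ and } w=q^Fr^Fw',\\
(F,\,s^Fw) & \text{otherwise.}
\end{cases}
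\end{equation}
For $p\in P$, the function $\phi_p$ just writes $p^F$ in front of $w$. Hence
\begin{equation}\label{EQ:rule}
\phi_{(p,q,r)}\,\phi_q\,\phi_r=\phi_p\qquad\text{for all }(p,q,r)\in R.
\end{equation}
For a word $u=s_1\cdots s_n$ over $\Sigma$ put $\phi_u=\phi_{s_1}\cdots\phi_{s_n}$, with $\phi_\varepsilon$ the identity. Call $u$ \emph{reduced} iff it has no three-letter factor of the form $(p,q,r)\,q\,r$.

\begin{lem}\label{LEM:unique}
If $u,v$ are reduced and $\phi_u=\phi_v$, then $u=v$.
\end{lem}
\begin{proof}
Let $T\subseteq\Sigma$ consist of the letters of $u$ and $v$ and the entries of the triples among them. As $T$ is finite, there is a finite $F\subseteq X$ such that $s\mapsto s^F$ is injective on $T$. We show by induction on length that
\[
\phi_z(F,\varepsilon)=(F,z^F)
\]
for every final segment $z$ of $u$ or $v$. This is clear for $z=\varepsilon$. For $z=sz'$ we need $\phi_s(F,(z')^F)=(F,s^F(z')^F)$. By \eqref{EQ:def}, this can fail only if $s=(p,q,r)$ and $(z')^F$ begins with $q^Fr^F$. But then $z'$ begins with $q\,r$ by the choice of $F$, which is impossible as $z$ is reduced.

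Thus $\phi_u=\phi_v$ gives $u^F=v^F$, and $u=v$ by the choice of $F$.
\end{proof}

For $a\in\L$ set
\[
\Sigma_a=\{p\in P:p\leq a\}\cup R\qquad\text{and}\qquad \C_a=\cl{\{\phi_s:s\in\Sigma_a\}}.
\]

\begin{lem}\label{LEM:form}
Every $f\in\C_a$ can be written as $\phi_u(\pi^n_i)$ with $u$ reduced. Whenever $f$ is so written, $u$ is a word over $\Sigma_a$.
\end{lem}
\begin{proof}
The generators of $\C_a$ are unary, so $f=\phi_v(\pi^n_j)$ for some word $v$ over $\Sigma_a$. Take $v$ as short as possible. If $v$ had a factor $(p,q,r)\,q\,r$, then $p\leq q\vee r\leq a$, and by \eqref{EQ:rule} we could replace the factor by the letter $p\in\Sigma_a$. So $v$ is reduced. If also $f=\phi_u(\pi^n_i)$ with $u$ reduced, then $\phi_u(y)=f(y,\ldots,y)=\phi_v(y)$ for all $y\in Y$, and $u=v$ by Lemma~\ref{LEM:unique}.
\end{proof}

The following proposition proves Theorem~\ref{THM:main}.

\begin{prop}\label{PROP:embedding}
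The map $a\mapsto\C_a$ is a complete embedding of $\L$ into $\Cl(Y)$.
\end{prop}
\begin{proof}
A one-letter word $p\in P$ is reduced, so by Lemma~\ref{LEM:form} we have $\phi_p\in\C_a$ iff $p\leq a$. Since $a$ is the join of these $p$, the map is injective. It is clearly monotone, so for a non-empty $S\subseteq\L$ only one inclusion has to be checked for the join, and one for the meet.

\emph{Joins.} Let $\D=\bigvee_{a\in S}\C_a$ and $K=\{p\in P:\phi_p\in\D\}$. The clone $\D$ contains $\phi_s$ for all $s\in R$. By \eqref{EQ:rule}, therefore, $K$ contains every $p\in P$ with $p\leq q\vee r$ for some $q,r\in K$. In other words, $K$ is closed under $\vee$ and downward closed in $P$. It also contains each compact element below a member of $S$, so $0\in K$ and $\bigvee S\leq\bigvee K$. A compact $p\leq\bigvee S$ thus lies below a finite join of elements of $K$, and so belongs to $K$. Hence $\C_{\bigvee S}\subseteq\D$.

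\emph{Meets.} Let $f\in\bigcap_{a\in S}\C_a$. By Lemma~\ref{LEM:form}, $f=\phi_u(\pi^n_i)$ for a reduced word $u$, and the letters of $u$ lie in $\bigcap_{a\in S}\Sigma_a=\Sigma_{\bigwedge S}$. Hence $f\in\C_{\bigwedge S}$.
\end{proof}

\section{Closing remarks and a problem}\label{SEC:remarks}

The proof gains its brevity by not insisting on permutations, which \cite{PS13} does obtain. If $\phi_r$ were surjective, we could cancel it in \eqref{EQ:rule}, and $\phi_{(p,q,r)}\phi_q$ would not depend on $q$. In our construction this composite records $q$ on the words that do not begin with $r^F$.

Theorem~\ref{THM:main} cannot be extended to the empty meet, that is, to the greatest element. For the chain $\L=\omega+1$, this would make $\O$ the union of proper subclones $\C_0\subseteq\C_1\subseteq\cdots$, which is ruled out by an argument in the spirit of Sierpi\'nski \cite{Sie35}. Pick $f_n\in\O\setminus\C_n$ and distinct $e_0,e_1,\ldots\in X$. An injective binary operation $b$ generates, for each $n$, an injective operation $b_n$ of the same arity as $f_n$. Choose $g$ and $h$ with $g(e_n)=e_{n+1}$ and $h(e_n,b_n(\bar x))=f_n(\bar x)$ for all $n$ and $\bar x$. Then $b,g,h$ and the constant $e_0$ lie in a single $\C_m$ and generate $f_m$, a contradiction.

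The least element is preserved in \cite{PS13}, but not in \cite{Pin07} or above. If this extra property is wanted, it is enough to nest our triples, which brings back a form of the tree of \cite{PS13}. Delete $0$ from $P$. Let each $p\in P$ be a letter of \emph{weight} $p$. Whenever $q,r\in P$ and $t$ is a letter of weight at most $q\vee r$, let $(t,q,r)$ be a letter of weight $q$. There are still at most $2^{|X|}$ letters. Define recursively $\phi_{(t,q,r)}(F,r^Fw')=\phi_t(F,w')$, and put $\phi_s(F,w)=(F,s^Fw)$ in all other cases. Then \eqref{EQ:rule} becomes $\phi_{(t,q,r)}\phi_r=\phi_t$. Call a word reduced iff it has no factor $(t,q,r)\,r$, and let $\Sigma_a$ consist of the letters of weight at most $a$. Both lemmas, injectivity and the preservation of meets follow as before. For joins, let $K$ be the set of those $p\in P$ such that $\phi_s\in\D$ for all letters $s$ of weight at most $p$. This set is downward closed by definition and closed under $\vee$ by the new identity, so again it contains every non-zero compact $p\leq\bigvee S$. Now $\Sigma_0$ is empty, and $\C_0$ is the clone of projections.

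Our construction does not settle the question raised at the end of \cite{Pin07}.

\begin{prob}[Pinsker]
Can a complete embedding of $\L$ into $\Cl(X)$ always be chosen so that its image is an interval?
\end{prob}

\end{document}
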